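# Weak Definability of Monadic Second-Order Properties of Infinite Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1966, McNaughton proved a theorem implying that, on infinite words, monadic second-order logic (MSO) is no more expressive than its weak fragment, which quantifies over finite sets only. A few years later, Rabin showed that the two logics differ on the infinite binary tree. We locate the boundary between these two behaviours among all countable graphs. Let $T_k$ be the tree of height $k$ whose inner nodes have infinitely many children. We prove that MSO with vertex and edge quantifiers collapses to its weak fragment over a class of graphs if and only if the class excludes some $T_k$ as a minor. For classes closed under subgraphs, the same condition characterizes the collapse for sentences, with or without edge quantifiers. The translation is effective, uses no automata, and needs no bound on degrees or tree-width. As an application, we show that the collapse holds for a connected locally finite graph exactly when the graph has no thick end and its end space has finite Cantor–Bendixson rank.

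## 1 Introduction

In the early 1960s, Büchi used automata to decide the monadic second-order theory of the natural numbers [2]. McNaughton then showed that these automata can be made deterministic [13]. The run of a deterministic automaton is described by its finite prefixes, and so every MSO formula on infinite words is equivalent to a formula of *weak* MSO (WMSO), whose set quantifiers range over finite sets. This collapse turns a statement about uncountably many sets into one whose quantifiers range over countable domains. It places every definable property at a finite level of the Borel hierarchy, and it reduces the full theory of a word to its weak theory.

MSO has since become a standard logic for graphs, and it is natural to ask *on which graphs the collapse holds*. Earlier work answers this for words and for certain trees, and answers a related question for finite graphs.

- Thomas gave a combinatorial proof of McNaughton's theorem, based on Ramsey's theorem and a merging relation [19]. Diekert and Muscholl extended the theorem to infinite traces [4]. These results concern a fixed finite alphabet. They apply to the grid $\lbrace 1,\dots,h\rbrace\times\omega$, whose columns can be read as letters, but the weak formula they produce depends on $h$.
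- Rabin proved that the collapse fails on the infinite binary tree [14]. Skurczyński found weakly definable tree languages at every finite Borel level [18].
- Bojańczyk, Idziaszek, and Skrzypczak studied regular languages of trees with countably many branches [1]. They characterized those that are weakly definable among all trees by a bound on the rank of their members. This is the closest earlier result, and it contains the essence of our positive result for trees of bounded degree. Their method is algebraic and relies on the tree structure.
- On infinitely branching trees, WMSO cannot even express the existence of an infinite path [12]. Carreiro, Facchini, Venema, and Zanasi give an automata-theoretic account of WMSO on such trees [3].
- Elberfeld, Grohe, and Tantau determined where MSO collapses to first-order logic. For a class of finite graphs closed under subgraphs, this happens exactly when the class has bounded tree-depth [6].

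To our knowledge, no characterization was known for the collapse of MSO to WMSO on graphs. We obtain one through three results.

1. **An elimination lemma.** Suppose that a set is the union of an increasing chain of pieces, each of which interacts with its complement in boundedly many ways. Then a quantifier over subsets of the set can be replaced by quantifiers over subsets of the pieces. The resulting formula does not depend on the bound.
2. **A translation.** From $k$ and an MSO formula, one can compute a WMSO formula that is equivalent to it on all countable graphs without a $T_k$ minor.
3. **A matching lower bound.** One fixed MSO formula has no weak equivalent over any class in which every $T_k$ occurs as a minor.

The elimination lemma has to do without automata, because no finite alphabet is available. The new formula guesses a *context*, which describes how a witnessing set behaves in the limit. The context determines a family of approximations to the witness, and the formula checks that one of these approximations *forces* the required property. This check is sound for every context. Ramsey's theorem provides a context for which it is complete.

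Several ingredients are borrowed. The forcing relation is that of arithmetical forcing [8], and Lemma 4.4 is a form of the composition method [17]. The family of approximations is defined by a variant of the merging relation of [13, 19]. A disjunction over guessed contexts, sound for every guess and complete for the true limit behaviour, is the scheme by which Esparza, Rubio, and Sickert normalize linear temporal logic [7].

Section 2 fixes notation, and Section 3 states the characterization. Sections 4, 5, and 6 prove results (1), (2), and (3), respectively. Section 7 gives two applications, and Section 8 lists some remaining questions.

## 2 Preliminaries

> **Convention.** All graphs and structures are countable. Signatures are finite and, except in Section 7.2, contain only unary and binary relation symbols.

### 2.1 Monadic second-order logic

We identify a structure $M$ with its universe. Its *Gaifman graph* joins two distinct elements if some binary relation holds between them, in either direction.

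Formulas of MSO are built from the atoms $x=y$, $P(x)$, $R(x,y)$, $x\in X$, and $\mathrm{Fin}(X)$ using $\neg$, $\vee$, $\exists x$, and $\exists X$. The atom $\mathrm{Fin}(X)$ says that $X$ is finite. We include it so that WMSO is a fragment of MSO; our lower bound does not use it.

In WMSO, the only set quantifier is $\exists^{\mathrm{fin}}X$, which ranges over finite sets. *Free* set variables still range over arbitrary sets. We omit $\mathrm{Fin}(X)$ from WMSO, since it can be written as $\exists^{\mathrm{fin}}Y\,\forall x\,(x\in X\leftrightarrow x\in Y)$. Two formulas are *equivalent over a class* if they agree in every member of the class, under every assignment.

A graph $G=(V,E)$ gives rise to two structures. The logics $\mathrm{MSO}_1$ and $\mathrm{WMSO}_1$ use the universe $V$ with the adjacency relation. The logics $\mathrm{MSO}_2$ and $\mathrm{WMSO}_2$ use the universe $V\cup E$, with a predicate for $V$ and the incidence relation. The Gaifman graph of the second structure is the graph $G^\bullet$ obtained by subdividing every edge once.

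For a countable set $I$, we give $2^I$ the product topology. We write $\mathbf\Sigma^0_q$ and $\mathbf\Delta^0_q$ for the Borel classes. Over the Cantor space they form a strict hierarchy [11].

### 2.2 Infinite graphs

Graphs are simple and undirected, and connected sets are nonempty. We write $N(Z)$ for the set of vertices outside $Z$ with a neighbour in $Z$.

A *model* of $H$ in $G$ assigns to the vertices of $H$ pairwise disjoint connected sets of $G$, called *branch sets*, so that adjacent vertices receive sets joined by an edge. Branch sets may be infinite. If a model exists, $H$ is a *minor* of $G$. Otherwise $G$ *excludes* $H$.

A *ray* is a one-way infinite path. Two rays are equivalent if no finite set separates their tails, and an *end* is an equivalence class of rays. An end is *thick* if it contains infinitely many pairwise disjoint rays. A *comb* consists of a ray and infinitely many disjoint finite paths, possibly trivial, that have exactly their first vertex on the ray. The last vertices of these paths are its *teeth*.

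We use Ramsey's theorem for triples and three standard facts [5, Chapter 8].

- **Menger's theorem.** Let $d$ be finite. If two vertex sets cannot be separated by fewer than $d$ vertices, then they are joined by $d$ disjoint paths.
- **The star–comb lemma.** Let $U$ be an infinite set of vertices of a connected graph. The graph contains a comb with all teeth in $U$, or a subdivided infinite star with all leaves in $U$.
- **Halin's grid theorem** [10]. A graph with a thick end has the $\omega\times\omega$ grid as a minor.

## 3 The Hierarchy of Excluded Trees

**Definition 3.1.** The vertices of the tree $T_k$ are the sequences of natural numbers of length at most $k$. A sequence $s$ of length less than $k$ has the children $si$, for $i\in\omega$.

**Example 3.2.** The *strip* of height $h$ is the grid $\lbrace 1,\dots,h\rbrace\times\omega$. In a locally finite graph, the branch set of a vertex of infinite degree is infinite, and so contains a ray. A strip contains only finitely many disjoint rays. Hence all strips exclude $T_2$, although their tree-width is unbounded.

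Now take a ray and, for every $h$, join its $h$-th vertex by an edge to a strip of height $h$. A connected subgraph with a $T_2$ minor must meet infinitely many strips, and so contains a tail of the ray. No two such subgraphs are disjoint. This graph of infinite tree-width therefore excludes $T_3$.

**Theorem 3.3 (Collapse Theorem).** *For every class $\mathcal C$ of graphs, the following are equivalent.*

1. *There is $k$ such that every graph of $\mathcal C$ excludes $T_k$.*
2. *Every $\mathrm{MSO}_2$ formula is equivalent over $\mathcal C$ to a $\mathrm{WMSO}_2$ formula.*
3. *For every $\mathrm{MSO}_2$ formula $\varphi(X)$ there is a finite $q$ such that, in every $G\in\mathcal C$, the set $\lbrace X : G\models\varphi(X)\rbrace$ belongs to $\mathbf\Sigma^0_q$.*

*If $\mathcal C$ is closed under subgraphs, they are also equivalent to each of the following.*

4. *Every $\mathrm{MSO}_2$ sentence is equivalent over $\mathcal C$ to a $\mathrm{WMSO}_2$ sentence.*
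5. *Every $\mathrm{MSO}_1$ sentence is equivalent over $\mathcal C$ to a $\mathrm{WMSO}_1$ sentence.*

The class may consist of a single graph. Free variables then play the role that letters play for words. The positive half of the theorem holds effectively, and for arbitrary structures.

**Theorem 3.4 (Translation Theorem).** *Given $k$ and an MSO formula $\varphi$, one can compute a WMSO formula that is equivalent to $\varphi$ over all structures whose Gaifman graph excludes $T_k$.*

## 4 Eliminating One Set Quantifier

Section 4.1 states the elimination lemma. Sections 4.2 and 4.3 develop two tools, Section 4.4 constructs the formula, and Section 4.5 proves it correct.

### 4.1 Thin ideals

Consider a strip with infinitely many marked vertices, and let $\varphi(X)$ say that $X$ is an infinite independent set of marked vertices. No finite set satisfies $\varphi$. However, the *family* of all finite independent sets of marked vertices certifies that $\varphi$ has a solution: every member is independent, and every member can be enlarged within the family. Both statements can be made in WMSO.

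Our aim is to define such a family for an arbitrary formula. Since we will iterate the construction, its members cannot always be finite. We take them from an ideal.

**Definition 4.1.** An *ideal* on $M$ is a nonempty family $\mathcal B$ of subsets of $M$ that is closed under subsets and finite unions. Its *support* is $\bigcup\mathcal B$. The logic $\mathrm{WMSO}[\mathcal B]$ extends WMSO with the quantifier $\exists X\in\mathcal B$.

Two elements $a,a'$ of a set $Z\subseteq M$ are *twins in $Z$* if
$$R(a,z)\Leftrightarrow R(a',z)\qquad\text{and}\qquad R(z,a)\Leftrightarrow R(z,a')$$
for all binary $R$ and all $z\notin Z$. The *width* of $Z$ is the number of its twin classes.

An ideal $\mathcal B$ is *thin* if it contains a chain $A_0\subseteq A_1\subseteq\cdots$ such that the widths of the $A_i$ have a finite bound, and every member of $\mathcal B$ is contained in some $A_i$.

If only $b$ elements of $Z$ have neighbours outside $Z$ in the Gaifman graph, then $Z$ has width at most $b+1$.

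**Example 4.2.** The finite subsets of $(\omega,<)$ form a thin ideal, because initial segments have width at most $1$. So do the finite subsets of a strip of height $h$, because the union of the first $i$ columns has width at most $h+1$.

**Lemma 4.3 (Thin Ideal Lemma).** *For every WMSO formula $\varphi(X,\bar Y)$ one can compute a $\mathrm{WMSO}[\mathcal B]$ formula $\varphi^\ast(\bar Y)$ with the following property. For every structure $M$, every thin ideal $\mathcal B$ on $M$ with support $D$, and all values of $\bar Y$,*
$$M\models\exists X\subseteq D.\ \varphi(X,\bar Y)\quad\iff\quad(M,\mathcal B)\models\varphi^\ast(\bar Y).$$

Applied to Example 4.2, one quantifier at a time, the lemma already gives the collapse on infinite words. It also gives a single translation that works for all strips.

The variables $\bar Y$, which may include first-order variables, can be treated as unary predicates. This does not affect widths. So in the rest of the section $X$ is the only free variable of $\varphi$, and $X$ is not quantified in $\varphi$.

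### 4.2 Elimination I: Local equivalence

As usual, first-order variables can be simulated by singletons. Every MSO formula whose free variables are set variables can then be written with the atoms
$$X=\emptyset,\qquad X\subseteq Y,\qquad X\subseteq P,\qquad \mathrm{Fin}(X),\qquad R(X,Y),$$
where $R(X,Y)$ means that $R(x,y)$ holds for some $x\in X$ and $y\in Y$. In this subsection, atoms and quantifier rank refer to this syntax.

Let $Z\subseteq M$, and let $\bar U,\bar V$ be tuples of sets of the same length. We write $\bar U\equiv^0_Z\bar V$ if

- **(a)** the tuples $(U_i\cap Z)_i$ and $(V_i\cap Z)_i$ satisfy the same atoms; and
- **(b)** for all $i$, all binary $R$, and all $z\notin Z$, we have $R(U_i\cap Z,\lbrace z\rbrace)\Leftrightarrow R(V_i\cap Z,\lbrace z\rbrace)$ and $R(\lbrace z\rbrace,U_i\cap Z)\Leftrightarrow R(\lbrace z\rbrace,V_i\cap Z)$.

We write $\bar U\equiv^{n+1}_Z\bar V$ if for every $U\subseteq Z$ there is $V\subseteq Z$ with $\bar UU\equiv^n_Z\bar VV$, and vice versa. These are equivalence relations, and they depend only on the intersections of the sets with $Z$.

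**Lemma 4.4.**

1. *If $\bar U\equiv^n_M\bar V$, then $\bar U$ and $\bar V$ satisfy the same formulas of quantifier rank at most $n$.*
2. *(Composition.) Let $Z$ be the union of countably many disjoint sets $Z_j$. If $\bar U\equiv^n_{Z_j}\bar V$ for every $j$, then $\bar U\equiv^n_Z\bar V$.*
3. *If $Z$ has finite width, then $\equiv^n_Z$ has finitely many classes. Their number is bounded in terms of the width, $n$, the length of the tuples, and the signature.*
4. *For each $n$ and each tuple length, one can compute a $\mathrm{WMSO}[\mathcal B]$ formula that defines $\bar U\equiv^n_Z\bar V$ whenever $Z\in\mathcal B$.*

*Proof.* (1) This is the usual back-and-forth induction.

(2) Let $n=0$. An atom of one of the first three kinds holds on $Z$ iff it holds on every $Z_j$. A set is finite on $Z$ iff it is finite on every $Z_j$ and empty on almost all of them. Condition (b) for $Z$ follows from condition (b) for the $Z_j$.

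Finally, $R(U_i\cap Z,U_l\cap Z)$ holds iff $R(U_i\cap Z_j,U_l\cap Z_{j'})$ holds for some $j,j'$. If $j=j'$, condition (a) allows us to replace $U_i,U_l$ by $V_i,V_l$. If $j\ne j'$, we replace $U_i$ by $V_i$ using (b) for $Z_j$, and then $U_l$ by $V_l$ using (b) for $Z_{j'}$.

For the induction step, answer $U\subseteq Z$ by the union of the answers to the sets $U\cap Z_j$.

(3) The information about $U_i$ in (b) is determined by the twin classes that $U_i$ meets. A class of $\equiv^{n+1}_Z$ is determined by a set of classes of $\equiv^n_Z$.

(4) Conditions (a) and (b) are expressible in WMSO, and all subsets of $Z$ belong to $\mathcal B$. ∎

From now on, $n$ is the quantifier rank of $\varphi$ when written in the syntax above. We abbreviate $\equiv^n_Z$, on single sets, to $\equiv_Z$.

### 4.3 Elimination II: Forcing

An *approximation* is a pair $p=(B,U)$ with $U\subseteq B\in\mathcal B$. We call $B$ its *domain*. An approximation $(B',U')$ *extends* $p$ if $B\subseteq B'$ and $U'\cap B=U$.

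An *instance* is a subformula of $\varphi$ in which all free variables other than $X$ have been assigned elements or finite sets. Since $M$ is countable, there are countably many instances.

**Definition 4.5.** Let $\mathcal P$ be any set of approximations. For $p=(B,U)\in\mathcal P$ and an instance $\psi$, we define $p\Vdash\psi$, read "$p$ forces $\psi$", as follows.

- $p\Vdash a\in X$ iff $a\in U$. Any other atom is forced iff it is true.
- $p\Vdash\psi\vee\psi'$ iff $p\Vdash\psi$ or $p\Vdash\psi'$.
- $p\Vdash\exists x\,\psi(x)$ iff $p\Vdash\psi(a)$ for some $a\in M$.
- $p\Vdash\exists^{\mathrm{fin}}Y\,\psi(Y)$ iff $p\Vdash\psi(F)$ for some finite $F\subseteq M$.
- $p\Vdash\neg\psi$ iff no extension of $p$ in $\mathcal P$ forces $\psi$.

By induction, whatever $p$ forces is forced by all its extensions in $\mathcal P$. We say that $p$ *decides* $\psi$ if it forces $\psi$ or $\neg\psi$. By the last clause, every $p\in\mathcal P$ has an extension in $\mathcal P$ that decides $\psi$.

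A sequence $p_0,p_1,\ldots$ in $\mathcal P$ is *generic* if each member extends the previous one and every instance is decided by some member. Its *limit* is the union of the second components of the $p_i$.

**Lemma 4.6.** *Let $X'$ be the limit of a generic sequence. An instance holds for $X'$ iff some member of the sequence forces it. In particular, if some $p\in\mathcal P$ forces $\varphi$, then some subset of $D$ satisfies $\varphi$.*

*Proof.* We use structural induction. Only negation needs an argument.

Suppose that $p_i\Vdash\neg\psi$. Then no $p_j$ forces $\psi$, since otherwise $p_{\max(i,j)}$ would be an extension of $p_i$ forcing $\psi$. So $\psi$ fails for $X'$. Conversely, if $\psi$ fails for $X'$, then no member forces $\psi$. A member that decides $\psi$ therefore forces $\neg\psi$.

For the last assertion, decide the instances one after the other, starting from $p$. This produces a generic sequence whose limit is contained in $D$. ∎

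### 4.4 Elimination III: The formula $\varphi^\ast$

Lemma 4.6 holds for every $\mathcal P$, so we are free to choose a definable one. We keep the approximations that have not made an irreversible choice.

**Definition 4.7.** A *context* is a pair $(A,o)$, where $o$ is an approximation and $A$ is a subset of its domain.

Let $p$ extend $o$, and let $B\in\mathcal B$ contain the domain of $p$. We write $\mathrm{Reach}(p,B)$ for the set of $\equiv_{B\setminus A}$-classes of those sets $U$ for which $(B,U)$ is an approximation extending $p$. The family $\mathcal P(A,o)$ consists of the extensions $p$ of $o$ such that
$$\mathrm{Reach}(p,B)=\mathrm{Reach}(o,B)$$
for some $B\in\mathcal B$ containing the domain of $p$.

The inclusion from left to right always holds. The reverse inclusion says that for every extension $(B,U)$ of $o$ there is an extension $(B,U')$ of $p$ with $U\equiv_{B\setminus A}U'$. By Lemma 4.4(4), membership in $\mathcal P(A,o)$ is definable in $\mathrm{WMSO}[\mathcal B]$. By Definition 4.5, so is forcing with respect to this family. We can thus define
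$$\varphi^\ast\ :=\ \text{there are a context }(A,o)\text{ and }p\in\mathcal P(A,o)\text{ such that }p\Vdash\varphi .$$

### 4.5 Elimination IV: The Thin Ideal Lemma

By Lemma 4.6, $\varphi^\ast$ implies $\exists X\subseteq D.\ \varphi$. For the converse, fix a set $X\subseteq D$ satisfying $\varphi$.

Let $A_0\subseteq A_1\subseteq\cdots$ be a chain witnessing that $\mathcal B$ is thin, with widths at most $b$. For $i\le l$, put $[i,l]:=A_l\setminus A_i$. The twin class of an element in $[i,l]$ is determined by its twin class in $A_l$ and by its relations to one representative of each twin class of $A_i$. So $[i,l]$ has width at most $b\cdot4^{\beta b}$, where $\beta$ is the number of binary symbols.

For $i<j<l$, define
$$\mathrm{Cl}(i,j,l):=\text{the set of }\equiv_{[i,l]}\text{-classes of sets that agree with }X\text{ on }[i,j].$$
The sizes of these sets are bounded, by Lemma 4.4(3). By Ramsey's theorem we may pass to an infinite subsequence of the chain and assume that **all sets $\mathrm{Cl}(i,j,l)$ have the same size**. The subsequence still witnesses thinness.

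**Lemma 4.8.**

1. *(Stabilization.) If $1\le j<l$, then $\mathrm{Cl}(0,j,l)=\mathrm{Cl}(0,1,l)$.*
2. *(Cancellation.) Let $j\ge1$ and $l>j+1$, and let $U$ agree with $X$ on $[j,j+1]$. If $U\equiv_{[0,j]}X$ and $U\equiv_{[0,l]}X$, then $U\equiv_{[j,l]}X$.*

*Proof.* (1) The first set is contained in the second, and they have the same finite size.

(2) For a set $W$, let $W^+$ agree with $X$ on $[0,j]$ and with $W$ elsewhere. By composition, $W\mapsto W^+$ induces a map
$$\mathrm{Cl}(j,j+1,l)\longrightarrow\mathrm{Cl}(0,j+1,l).$$
This map is surjective, because $W^+=W$ whenever $W$ agrees with $X$ on $[0,j+1]$. The two sets have the same finite size, and so the map is injective.

Composition and the hypotheses give $U^+\equiv_{[0,l]}U\equiv_{[0,l]}X=X^+$. Injectivity yields $U\equiv_{[j,l]}X$. ∎

*Proof of Lemma 4.3.* Let $o:=(A_1,X\cap A_1)$ and $\mathcal P:=\mathcal P(A_0,o)$. Call an approximation $(A_j,U)$ *synchronized* if $j\ge1$, it extends $o$, and $U\equiv_{[0,j]}X$.

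*Claim 1: Every synchronized approximation belongs to $\mathcal P$.*

Let $p=(A_j,U)$ be synchronized. By composition, $\mathrm{Reach}(p,A_{j+1})=\mathrm{Cl}(0,j,j+1)$. By definition, $\mathrm{Reach}(o,A_{j+1})=\mathrm{Cl}(0,1,j+1)$. These sets are equal by stabilization.

*Claim 2: Every $p\in\mathcal P$ has a synchronized extension with domain $A_l$, for all sufficiently large $l$.*

Let $B$ witness that $p\in\mathcal P$. Since $(B,X\cap B)$ extends $o$, some extension $(B,U)$ of $p$ satisfies $U\equiv_{B\setminus A_0}X$. For any $l\ge1$ with $B\subseteq A_l$, extend it to $A_l$ by copying $X$ on $A_l\setminus B$. The result is synchronized, by composition.

Now let $\psi_0,\psi_1,\ldots$ list all instances, possibly with repetitions. We construct synchronized approximations $s_t$ with domains $A_{j_t}$, starting from $s_0:=o$ and $j_0:=1$. Given $s_t$, we take three steps.

1. Extend $s_t$ to $A_{j_t+1}$ by copying $X$. The result is synchronized, and so belongs to $\mathcal P$ by Claim 1.
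2. Extend it within $\mathcal P$ so as to decide $\psi_t$.
3. Use Claim 2 to extend it to a synchronized $s_{t+1}$ with $j_{t+1}>j_t+1$.

The sequence $(s_t)$ is generic. Let $X'$ be its limit. By cancellation, $X'\equiv_{[j_t,j_{t+1}]}X$ for every $t$. Moreover, $X'$ and $X$ agree on $A_1$ and on $M\setminus D$. These two sets and the sets $[j_t,j_{t+1}]$ partition $M$, and so $X'\equiv_MX$ by composition.

Hence $X'$ satisfies $\varphi$. By Lemma 4.6, some $s_t$ forces $\varphi$, and so $\varphi^\ast$ holds. ∎

## 5 A Translation for Graphs with an Excluded Tree

We build a sequence of ideals, starting with the finite sets, such that quantifiers over each ideal reduce to quantifiers over the previous one. Stage 1 extracts two consequences from the absence of a $T_k$ minor. Stage 2 uses the first to show that the sequence reaches the full power set. Stage 3 uses the second to obtain the width bounds needed by the Thin Ideal Lemma.

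The sequence is in the spirit of the Cantor–Bendixson rank and of Schmidt's rank for rayless graphs [15]. Related excluded-tree theorems appear in [16]. We need a form that can be defined in WMSO, and prove it directly. Throughout, $G=(V,E)$ is the Gaifman graph of the structure.

### 5.1 Stage 1: Finding tree minors

**Definition 5.1.** Every connected set has *depth at least $0$*. A connected set has *depth at least $d+1$* if it contains infinitely many pairwise disjoint connected sets of depth at least $d$.

Lower bounds on depth are inherited by connected supersets.

**Lemma 5.2.** *If a connected set $C$ has depth at least $2k$ and $v\in C$, then $C$ contains a model of $T_k$ whose root branch set contains $v$.*

*Proof.* We use induction on $k$. The case $k=0$ is trivial. Let $C$ have depth at least $2k+2$, witnessed by disjoint connected sets $B_0,B_1,\ldots$ of depth at least $2k+1$.

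Choose a spanning tree of $C$ that induces a spanning tree on each $B_i$, and pick $u_i\in B_i$. By the star–comb lemma, this tree contains a comb or subdivided star $K$ that passes through infinitely many $u_i$. Each nonempty set $K\cap B_i$ is an intersection of two subtrees, and so is connected in $K$.

Neither a comb nor a subdivided star contains two disjoint infinite connected sets. Therefore infinitely many $B_i$ meet $K$ in a finite nonempty set. This remains true after we add to $K$ a path in $C$ from $v$ to $K$.

For each such $i$, the set $B_i\setminus K$ contains a connected set of depth at least $2k$, since $K$ meets only finitely many of the sets witnessing the depth of $B_i$. Let $B_i'$ be the component of $B_i\setminus K$ that contains it. Since $B_i$ is connected and meets $K$, some $v_i\in B_i'$ has a neighbour in $K$.

By the induction hypothesis, $B_i'$ contains a model of $T_k$ with $v_i$ in its root branch set. These models, together with the root branch set $K$, form a model of $T_{k+1}$. ∎

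**Proposition 5.3.** *If $G$ excludes $T_k$, then $G$ has no connected set of depth at least $2k$, and no thick end.*

*Proof.* The first assertion follows from Lemma 5.2. For the second, by Halin's theorem, it suffices to show that the $\omega\times\omega$ grid contains connected sets of arbitrarily large depth.

A *wedge* is a set $\lbrace(a,b): a\ge m,\ \alpha a<b<\gamma a\rbrace$, where $0<\alpha<\gamma$ and $m(\gamma-\alpha)>\alpha+1$. Consecutive columns of a wedge share a row, and so wedges are connected. Every wedge contains infinitely many disjoint wedges: take disjoint subintervals of $(\alpha,\gamma)$ and increase $m$ as needed. By induction, every wedge has depth at least $d$, for every $d$. ∎

### 5.2 Stage 2: The ideals $\mathcal I_r$

A *region* is a component of $G-S$ for some finite set $S$. Equivalently, it is a connected set $C$ with $N(C)$ finite. If $C$ is a region and $S$ is finite, then the components of $C-S$ are regions.

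**Definition 5.4.** Let $\mathcal I$ be an ideal that contains all finite sets. A region is *small* if it belongs to $\mathcal I$, and *large* otherwise.

A region $C$ is *pointed* if, for every finite $S$, at most one component of $C-S$ is large. We denote this component by $C(S)$, and put $C(S):=\emptyset$ if there is none.

For finite $S$, let $\mathrm{Small}(S)$ be the union of $S$ and all small components of $G-S$. We define two families.

- $\mathcal I^+$ consists of the subsets of the sets $\mathrm{Small}(S)$.
- $\mathcal I^{++}$ consists of the subsets of the sets $\mathrm{Small}(S)\cup C_1\cup\dots\cup C_t$, where $t\ge0$ is finite and the $C_j$ are pointed components of $G-S$.

Finally, $\mathcal I_0$ is the ideal of finite sets, and $\mathcal I_{r+1}:=\mathcal I_r^{++}$.

If $S\subseteq S'$, then $\mathrm{Small}(S)\subseteq\mathrm{Small}(S')$, and $C(S')\subseteq C(S)$ for every pointed $C$. Moreover, a pointed component $C$ of $G-S$ is contained in $\mathrm{Small}(S')\cup C(S')$, and $C(S')$ is either empty or a pointed component of $G-S'$. It follows that $\mathcal I^+$ and $\mathcal I^{++}$ are ideals containing all finite sets.

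**Lemma 5.5.** *A region that does not belong to $\mathcal I_r$ has depth at least $r$.*

*Proof.* The case $r=0$ is trivial. Let $C\notin\mathcal I_{r+1}$ be a region, and understand "large" with respect to $\mathcal I_r$. By the induction hypothesis, it suffices to find infinitely many disjoint large regions in $C$. Suppose there is no such family.

For a region $C'\subseteq C$, let $\ell(C')$ be the supremum, over finite $S$, of the number of large components of $C'-S$. Each of these numbers is finite by our supposition.

*Case $\ell(C)<\infty$.* Choose $S\supseteq N(C)$ attaining the supremum, and let $C_1,\dots,C_t$ be the large components of $C-S$. Each $C_j$ is pointed. Otherwise, adding finitely many of its vertices to $S$ would increase the number of large components. Hence $C\subseteq\mathrm{Small}(S)\cup C_1\cup\dots\cup C_t\in\mathcal I_{r+1}$, a contradiction.

*Case $\ell(C)=\infty$.* Choose $S$ such that the large components of $C-S$ are $C_1,\dots,C_t$ with $t\ge2$. For any finite $S'$, at most $|S|$ components of $C-S'$ meet $S$. Every other large component is a component of some $C_j-S'$. So $\ell(C)\le|S|+\sum_j\ell(C_j)$, and $\ell(C_j)=\infty$ for some $j$.

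Set aside one of the other large components, and repeat the argument inside $C_j$. This produces infinitely many disjoint large regions, again a contradiction. ∎

**Proposition 5.6.** *If $G$ excludes $T_k$, then $V\in\mathcal I_{2k+1}$.*

*Proof.* By Proposition 5.3 and Lemma 5.5, every component of $G$ belongs to $\mathcal I_{2k}$. So $V=\mathrm{Small}(\emptyset)$ with respect to $\mathcal I_{2k}$. ∎

### 5.3 Stage 3: Cutting pointed regions

The following lemma is a version of the known correspondence between the degree of an end and the size of separators; see [9]. We include a proof for our setting.

**Lemma 5.7.** *Suppose that $G$ has no thick end, and let $C$ be a pointed region. There are finite sets $S_0\subseteq S_1\subseteq\cdots$ with union $V$ such that the numbers $|N(C(S_i))|$ are bounded.*

*Proof.* If $C(S)=\emptyset$ for some $S$, any such chain starting with $S$ will do. So assume that $C(S)$ is always nonempty. We consider only finite sets $S\supseteq N(C)$, for which $N(C(S))\subseteq S$.

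The sets $\overline C(S):=C(S)\cup N(C(S))$ decrease as $S$ grows. Let $Z$ be their intersection. Every vertex of $Z\cap S$ belongs to $N(C(S))$. So any two vertices of $Z$ are joined by a path whose interior avoids any prescribed finite set. If $Z$ were infinite, we could greedily build a subdivided infinite clique, and $G$ would have a thick end. Hence $Z$ is finite.

Enumerate $V$, and put $F_0:=Z\cup N(C)$. Given a finite set $F_i$, proceed as follows.

- Choose a finite $S_i\supseteq F_i$ that minimizes $|N(C(S_i))|$. Put $C_i:=C(S_i)$ and $N_i:=N(C_i)\setminus Z$.
- Choose a finite $F_{i+1}\supseteq S_i$ that contains the $i$-th vertex and satisfies $\overline C(F_{i+1})\cap N_i=\emptyset$. This is possible because $N_i$ is finite and disjoint from $Z$.

Then $N(C_i)=N_i\cup Z$ and $N_{i+1}\cup C_{i+1}\subseteq C_i$.

*Claim: Every finite set $W$ that separates $N_i$ from $N_{i+1}$ in $G-Z$ has at least $|N_i|$ vertices.*

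Choose $m>i$ with $W\subseteq S_m$. Let $C'$ be the component of $G-(W\cup Z)$ that contains $C_m$. A path in $C'$ from $N_i$ to $C_m\subseteq C_{i+1}$ would pass through $N_{i+1}$, contrary to the choice of $W$. So $C'$ avoids $N(C_i)$. Since it meets $C_i$, it is contained in $C_i$.

Thus $C'$ is a component of $C-(S_i\cup W)$. It is large because it contains $C_m$, and so $C'=C(S_i\cup W)$. By the minimality of $S_i$,
$$|N_i|+|Z|=|N(C_i)|\le|N(C')|\le|W|+|Z|.$$
This proves the claim.

By Menger's theorem, $G-Z$ contains $|N_i|$ disjoint paths from $N_i$ to $N_{i+1}$, meeting these two sets only in their first and last vertices. Every vertex of $N_i$ starts one of them. After its first vertex, each path lies in $C_i\setminus C_{i+1}$.

Taken over all $i$, these paths therefore form a family of disjoint rays, exactly $|N_i|$ of which meet $N_i$. Each ray has a tail in every $C_i$. Every finite set is avoided by some $C_i$, and so all the rays are equivalent. Since $G$ has no thick end, the family is finite, and the numbers $|N_i|$ are bounded. ∎

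### 5.4 The Translation Theorem

Suppose that every structure without a thick end in its Gaifman graph is assigned an ideal $\mathcal I$. We call this assignment *eliminable* if, for every WMSO formula $\varphi$, one can compute a WMSO formula that is equivalent to $\exists X\in\mathcal I.\ \varphi$ over all these structures. Every formula of $\mathrm{WMSO}[\mathcal I]$ can then be translated into WMSO, innermost quantifiers first.

**Proposition 5.8.** *If $\mathcal I$ contains all finite sets and is eliminable, then $\mathcal I^+$ and $\mathcal I^{++}$ are eliminable.*

*Proof.* Two vertices lie in the same component of $G-S$ iff some finite connected set contains both and avoids $S$. This is expressible in WMSO, and so a region can be named by a finite set and a vertex.

The set defined by a WMSO formula $\theta(x)$ belongs to $\mathcal I$ iff $\exists X\in\mathcal I\ \forall x\,(x\in X\leftrightarrow\theta(x))$. Hence smallness, pointedness, and membership in $\mathrm{Small}(S)$ are all expressible in WMSO.

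*The ideal $\mathcal I^+$.* Fix a finite set $S$. Let $\mathcal B$ consist of the subsets of $\mathrm{Small}(S)$ that meet only finitely many components of $G-S$. This is an ideal with support $\mathrm{Small}(S)$.

Let $K_1,K_2,\ldots$ be the small components of $G-S$. The sets $S\cup K_1\cup\dots\cup K_i$ have width at most $|S|+1$, and every member of $\mathcal B$ lies in one of them. So $\mathcal B$ is thin.

We have $\mathcal B\subseteq\mathcal I$. Membership in $\mathcal B$ is WMSO-definable from $S$, since a set meets finitely many components iff some finite set meets all of them. Thus quantifiers over $\mathcal B$ are guarded quantifiers over $\mathcal I$.

By the Thin Ideal Lemma and the eliminability of $\mathcal I$, the formula $\exists X\subseteq\mathrm{Small}(S).\ \varphi$ has a WMSO equivalent with the additional free variable $S$. Prefixing it with $\exists^{\mathrm{fin}}S$ eliminates the quantifier over $\mathcal I^+$.

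*The ideal $\mathcal I^{++}$.* Fix disjoint finite sets $S$ and $U$ such that the components $C_1,\dots,C_t$ of $G-S$ that meet $U$ are pointed. Put
$$D:=\mathrm{Small}(S)\cup C_1\cup\dots\cup C_t,\qquad\mathcal B:=\lbrace X\in\mathcal I^+: X\subseteq D\rbrace.$$
Then $\mathcal B$ is an ideal with support $D$. For each $j$, let $S^j_0\subseteq S^j_1\subseteq\cdots$ be the chain given by Lemma 5.7 for $C_j$, and define
$$A_i:=D\setminus\bigcup_{j\le t}C_j(S^j_i).$$
These sets form an increasing chain. We check that it witnesses the thinness of $\mathcal B$.

- *Each $A_i$ belongs to $\mathcal B$.* For $S':=S\cup\bigcup_jS^j_i$ we have $C_j\setminus C_j(S^j_i)\subseteq C_j\setminus C_j(S')\subseteq\mathrm{Small}(S')$. So $A_i\subseteq\mathrm{Small}(S')$.
- *Each member of $\mathcal B$ lies in some $A_i$.* Let $X\subseteq D\cap\mathrm{Small}(S')$ for a finite $S'$. Choose $i$ with $S'\subseteq S^j_i$ for all $j$. Each nonempty $C_j(S^j_i)$ lies in a large component of $G-S'$, and so is disjoint from $X$.
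- *The widths are bounded.* A vertex of $A_i$ with a neighbour outside $A_i$ belongs to $S$ or to some $N(C_j(S^j_i))$. The sizes of these sets are bounded independently of $i$.

Quantifiers over $\mathcal B$ are quantifiers over $\mathcal I^+$ with a guard that is WMSO-definable from $S$ and $U$. By the Thin Ideal Lemma and the first part, $\exists X\subseteq D.\ \varphi$ has a WMSO equivalent with the additional free variables $S$ and $U$. It remains to quantify existentially over $S$ and $U$, subject to the definable condition imposed on them above. ∎

The widths in this proof may vary from one structure to another, and even from one choice of $S$ and $U$ to another. This is why the formula of the Thin Ideal Lemma must be independent of the width.

*Proof of Theorem 3.4.* The ideal $\mathcal I_0$ is eliminable by the definition of WMSO. By Proposition 5.8, so is $\mathcal I_{2k+1}$. If the Gaifman graph excludes $T_k$, then it has no thick end by Proposition 5.3, and $\mathcal I_{2k+1}$ is the full power set by Proposition 5.6.

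So we can replace every atom $\mathrm{Fin}(X)$ by its weak definition, replace every $\exists X$ by $\exists X\in\mathcal I_{2k+1}$, and eliminate these quantifiers. ∎

To apply the theorem to $\mathrm{MSO}_2$, we need one more observation.

**Lemma 5.9.** *If $G$ excludes $T_k$, then $G^\bullet$ excludes $T_{k+1}$.*

*Proof.* Take a model of $T_{k+1}$ in $G^\bullet$. The nodes of $T_k$ have infinite degree in $T_{k+1}$, and so none of their branch sets is a single subdivision vertex. Deleting the subdivision vertices from these branch sets leaves connected sets of $G$.

Suppose that two of the branch sets were joined by an edge between a vertex $u$ and the subdivision vertex of $uv$. The second set is connected, is not a singleton, and avoids $u$. It therefore contains $v$, and the two sets remain adjacent in $G$. We obtain a model of $T_k$ in $G$. ∎

## 6 A Matching Lower Bound

We show that one MSO sentence can evaluate arbitrarily many alternations of quantifiers over $\omega$, given large enough tree minors. The alternating trees and the Borel argument follow Skurczyński [18]. We have to encode these trees in unlabelled subgraphs whose edges may be subdivided.

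### 6.1 The sentence $\chi$

Let $k\ge1$, and let $\alpha$ assign a bit to every leaf of $T_k$. A node $s$ of $T_k$ is *present* if it is an inner node or $\alpha(s)=1$. A present node is *winning* if it has a present child that is not winning. Let $Q_k$ be the set of those $\alpha$ for which the root is winning.

We have $\alpha\in Q_1$ iff $\alpha(i)=1$ for some $i$. Further, $\alpha\in Q_{k+1}$ iff, for some $i$, the restriction of $\alpha$ to the $i$-th subtree is not in $Q_k$. By induction, every $\mathbf\Sigma^0_k$ subset of the Cantor space is a continuous preimage of $Q_k$. Since the Borel hierarchy is strict,
$$Q_k\in\mathbf\Sigma^0_q\quad\text{implies}\quad k\le q.\tag{1}$$

Now consider an unrooted tree with exactly one vertex $r$ that is adjacent to two leaves. Call a vertex *marked* if it is adjacent to a leaf. Write $u\le u'$ if $u$ lies in every connected set containing $r$ and $u'$. A marked vertex $u'$ is a *successor* of a marked vertex $u$ if $u<u'$ and no marked vertex lies strictly between them.

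All these notions are definable in $\mathrm{MSO}_1$ without $\mathrm{Fin}$. Let $\chi$ be a sentence that, on such trees, says:

> There is a set $W$ of marked vertices that contains $r$, and such that a marked vertex belongs to $W$ iff it has a successor outside $W$.

**Lemma 6.1.** *Suppose that $G$ has a $T_{k+2}$ minor. One can assign to every $\alpha$ a subgraph $H(\alpha)$ of $G$ so that*

1. *for every vertex or edge $e$ of $G$, the set $\lbrace\alpha: e\in H(\alpha)\rbrace$ is open; and*
2. *$H(\alpha)\models\chi$ iff $\alpha\in Q_k$.*

*Proof.* Choose a spanning tree of each branch set, and one connecting edge for each edge of $T_{k+2}$. This gives a tree $T\subseteq G$, which we root in the root branch set.

Say that a vertex of $T$ has *rank at least $0$* if it has a child. It has *rank at least $j+1$* if it has an infinite antichain of proper descendants of rank at least $j$. By induction, the top vertex of the branch set of a node of height $j+1$ has rank at least $j$. In particular, some vertex $v_\varepsilon$ other than the root of $T$ has rank at least $k$.

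For each node $s$ of $T_k$, we define a vertex $v_s$ of rank at least $k-|s|$, a vertex $\mu(s)$ in its subtree, and a child $\lambda(s)$ of $\mu(s)$.

- If $|s|=k$, let $\mu(s):=v_s$, and let $\lambda(s)$ be any child of it.
- If $|s|<k$, take an infinite antichain of descendants of $v_s$ of rank at least $k-|s|-1$. Let $\mu(s)$ be their deepest common ancestor. It has at least two children. Choose a child $\lambda(s)$ whose subtree omits infinitely many members of the antichain, and enumerate the omitted members as $v_{s0},v_{s1},\ldots$.

By construction, $\mu$ is injective, and $\mu(s')$ lies in the subtree of $\mu(s)$ iff $s$ is a prefix of $s'$. No $\mu(s')$ lies in the subtree of any $\lambda(s)$.

Let $\pi$ be the parent of $\mu(\varepsilon)$. Define $H(\alpha)$ as the union of the paths in $T$ from $\pi$ to $\lambda(s)$, over all present $s$. Property (1) is immediate.

The leaves of $H(\alpha)$ are $\pi$ and the vertices $\lambda(s)$ with $s$ present. So the marked vertices are the $\mu(s)$ with $s$ present, and only $\mu(\varepsilon)$ is adjacent to two leaves. The successor relation is the child relation on present nodes. Since $T_k$ has finite height, exactly one set $W$ satisfies the equivalence in $\chi$, namely the image of the winning nodes. This proves (2). ∎

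### 6.2 The Collapse Theorem

We view a subgraph of $G$ as a subset of $V\cup E$. For an $\mathrm{MSO}_2$ sentence $\psi$, let $\psi^{\mathrm{rel}}(X)$ be its relativization to $X$. If $\psi$ is weak, so is $\psi^{\mathrm{rel}}$. Sentences of $\mathrm{MSO}_1$ are regarded as sentences of $\mathrm{MSO}_2$ by expressing adjacency through incidence.

*Proof of Theorem 3.3.* Statement (1) implies (2), (4), and (5), by Theorem 3.4 and Lemma 5.9.

*(2) implies (3).* An atom defines a clopen set of values of $X$, once the other variables are fixed. Each quantifier of WMSO is a countable union. By induction, a WMSO formula of quantifier rank $q$ defines a $\mathbf\Delta^0_{q+1}$ set in every structure.

*(3) implies (1).* Suppose that $\chi^{\mathrm{rel}}(X)$ defines a $\mathbf\Sigma^0_q$ set in every graph of $\mathcal C$, and let $G\in\mathcal C$ have a $T_{k+2}$ minor. By Lemma 6.1(1), preimages of open sets under $\alpha\mapsto H(\alpha)$ are $\mathbf\Sigma^0_2$. So preimages of $\mathbf\Sigma^0_q$ sets are $\mathbf\Sigma^0_{q+1}$.

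By Lemma 6.1(2), $Q_k$ is such a preimage. Formula (1) of Section 6.1 gives $k\le q+1$. Hence all graphs of $\mathcal C$ exclude $T_{q+4}$.

*If $\mathcal C$ is closed under subgraphs, each of (4) and (5) implies (1).* In either case, $\chi$ is equivalent over $\mathcal C$ to a $\mathrm{WMSO}_2$ sentence $\psi$. If $G\in\mathcal C$ has a $T_{k+2}$ minor, then all the graphs $H(\alpha)$ belong to $\mathcal C$. So $Q_k$ is the preimage of the set defined by $\psi^{\mathrm{rel}}(X)$ in $G$. This set has a finite Borel rank bounded in terms of $\psi$ alone, and we conclude as before. ∎

The proof shows that a single formula decides the matter: if $\chi^{\mathrm{rel}}$ has a weak equivalent over a class, then every formula has one.

## 7 Applications

### 7.1 Locally finite graphs

For a connected locally finite graph, the condition can be stated in terms of the space $\Omega$ of ends. An end *lives in* a region if its rays have tails there. The sets of ends living in a region are clopen and form a basis of $\Omega$, and $\Omega$ is compact [5].

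Put $\Omega^{(0)}:=\Omega$, and let $\Omega^{(r+1)}$ be the set of non-isolated points of $\Omega^{(r)}$. The space has *finite Cantor–Bendixson rank* if $\Omega^{(r)}=\emptyset$ for some finite $r$.

**Corollary 7.1.** *Let $G$ be connected and locally finite. Every $\mathrm{MSO}_2$ formula is equivalent on $G$ to a $\mathrm{WMSO}_2$ formula iff $G$ has no thick end and $\Omega$ has finite Cantor–Bendixson rank.*

*Proof.* ($\Rightarrow$) By Theorem 3.3, $G$ excludes some $T_k$, and so it has no thick end. We claim that a region in which an end of $\Omega^{(r)}$ lives has depth at least $r$.

Let an end $\xi\in\Omega^{(r+1)}$ live in $C$. Some other end $\xi'\in\Omega^{(r)}$ also lives in $C$. Separate the two by a finite set, set aside the component in which $\xi'$ lives, and repeat in the component of $\xi$. The regions set aside are disjoint, and have depth at least $r$ by induction. This proves the claim. By Proposition 5.3, $\Omega^{(2k)}=\emptyset$.

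($\Leftarrow$) Subdividing edges changes neither the end space nor the thickness of ends, and so we may work in $G^\bullet$. We claim that a region $C$ in which no end of $\Omega^{(r)}$ lives belongs to $\mathcal I_r$.

For $r=0$, the region is finite by König's lemma. Suppose that no end of $\Omega^{(r+1)}$ lives in $C$. By compactness, only finitely many ends of $\Omega^{(r)}$ live in $C$. Choose a finite $S\supseteq N(C)$ that separates them pairwise. By local finiteness, $C-S$ has finitely many components. At most one end of $\Omega^{(r)}$ lives in each of them, and so each is pointed with respect to $\mathcal I_r$, by the induction hypothesis. Hence $C\in\mathcal I_{r+1}$.

It follows that $\mathcal I_r$ is the full power set for some $r$, and Proposition 5.8 gives the translation. ∎

### 7.2 Relations of arbitrary arity

Consider now a finite relational signature with symbols of any arity. The *incidence structure* of a structure has one additional element for each tuple of each relation. Unary predicates record the relation to which a tuple belongs, and the $j$-th binary relation links a tuple to its $j$-th entry. Its Gaifman graph is the *incidence graph*. MSO on the incidence structure can quantify over sets of tuples, and is the counterpart of $\mathrm{MSO}_2$.

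**Corollary 7.2.** *Every MSO formula has a WMSO equivalent over the incidence structures of a class iff there is $k$ such that all their incidence graphs exclude $T_k$.*

*Proof.* Sufficiency is Theorem 3.4. For necessity, encode a subgraph of the incidence graph by its vertex set and by one further set for each $j$. The $j$-th set contains the tuples whose edge to their $j$-th entry belongs to the subgraph.

An MSO formula in these finitely many free variables says that the encoded subgraph satisfies $\chi$. For the subgraph $H(\alpha)$, membership in each of the encoding sets is an open condition on $\alpha$. The Borel argument of Section 6.2 therefore applies. ∎

## 8 Conclusion

We have characterized the classes of countable graphs over which $\mathrm{MSO}_2$ collapses to its weak fragment: they are the classes that exclude some $T_k$ as a minor. The same condition characterizes the classes on which every definable property has a bounded finite Borel rank. The translation is effective and is insensitive to the size of separators, so it covers graphs that cannot be read by a fixed finite automaton.

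Three questions remain. First, for $\mathrm{MSO}_1$ we have characterized only classes closed under subgraphs. Beyond them the answer must be different: the infinite clique contains every $T_k$, but its finite sets form a thin ideal, and so the collapse holds on it. Second, the construction of generic sequences uses countability, and we have not treated uncountable graphs. Third, we have not optimized the size of the weak formula, and we do not know how large it has to be.
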